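\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsthm,amsmath,amssymb,mathtools,enumitem}
\usepackage[top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\setenumerate[1]{label=(\roman*),font=\normalfont}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\T}{\mathtt T}
\newcommand{\F}{\mathtt F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\os}{\overline\sigma}
\newcommand{\us}{\underline\sigma}
\newcommand{\ts}{\widetilde\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\haut}{ht}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
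\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Fluctuations of the height of weighted recursive trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weighted recursive tree grows one vertex at a time, each newcomer selecting its parent proportionally to a prescribed sequence of weights. We prove a concentration inequality for its height that holds for every weight sequence, with universal constants, and a companion anti-concentration inequality. The two match for large classes of weights. Under a weak condition excluding dominant vertices, the variance of the height is, up to an additive constant, of order $\max_{2\le j\le n}\log W_j/\log j$, where $W_j$ is the total weight at step $j$. In particular, the centered height is then tight exactly when the total weight grows at most polynomially. We also find the limit law in the super-polynomial regime, whose study was left open by Pain and S\'enizergues. It is Gumbel below $\log W_n\asymp\sqrt n$, Gaussian above, and neither at the transition.
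\end{abstract}

\section{Introduction}

Weighted recursive trees (WRTs) were introduced by Borovkov and Vatutin \cite{BV}. They include the uniform recursive tree and, when the weights are random, affine preferential attachment trees \cite{Sen}. A basic question is how the weights govern the height. For polynomially growing total weight, S\'enizergues \cite{Sen} found the first order, and Pain and S\'enizergues \cite{PS1} found an expansion with a tight remainder. In \cite{PS2}, the same authors obtained the leading terms in several sub-polynomial regimes. These works compute the height under precise asymptotic assumptions, and give the size of its fluctuations only when the computation reaches constant order. Here we study the fluctuations directly, which allows us to treat arbitrary weights.

\subsection{Presentation of the model}

\paragraph{Definition of WRTs.}
Let $(w_n)_{n\ge1}$ be non-negative numbers with $w_1>0$, and let $W_n\coloneqq w_1+\dots+w_n$. The tree $\T_1$ consists of the root $1$. To get $\T_{n+1}$ from $\T_n$, attach the vertex $n+1$ to the vertex $k$ with probability $w_k/W_n$, independently of the past. The height $\haut(\T_n)$ is the largest distance from a vertex to the root. We set
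\[
p_n\coloneqq\frac{w_n}{W_n},\qquad a_n\coloneqq\sum_{i=1}^np_i,\qquad v_n\coloneqq\sum_{i=1}^np_i(1-p_i),\qquad S_{i,j}\coloneqq\sum_{l=i+1}^jB_l,
\]
where the $B_l$ are independent Bernoulli$(p_l)$ variables. The depth of the vertex $n+1$ is distributed as $S_{0,n}$, with mean $a_n$ and variance $v_n$. We always have $a_n\le1+\log(W_n/w_1)$, and the two sides are of the same order if
\begin{equation}\label{eq:A}
p_*\coloneqq\sup_{n\ge2}p_n<1.
\end{equation}

\paragraph{Objective of the paper.}
We address three questions. How large can the fluctuations of $\haut(\T_n)$ be for a general weight sequence? For which weights are they bounded, as they are for the maximum of a branching random walk? And what happens when $W_n$ grows faster than every power of $n$? The last case is proposed in \cite[Section~1.4]{PS1}, where universality is expected to break.

\paragraph{Notation.}
The letters $c,C$ denote positive constants whose values may vary. We write $x_n\asymp y_n$ if $cy_n\le x_n\le Cy_n$, and w.h.p.\ means with probability tending to $1$. The variable $\cG$ has the Gumbel law, $\P(\cG\le x)=\exp(-e^{-x})$.

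\subsection{Arbitrary weights}

Our results involve two scales, defined by
\begin{equation}\label{eq:scales}
\os_n^2\coloneqq\max_{1\le j\le n}\frac{a_j}{\log\bigl(e+1/\sum_{i=j}^np_i^2\bigr)},
\qquad
\us_n^2\coloneqq\max_{1\le j\le n}\frac{a_j}{\log(e+N_j/a_j)},
\end{equation}
with the conventions $1/0=\infty$ and $1/\infty=0$, where
\[
N_j\coloneqq1\vee\max_{1\le i\le j}\sum_{l=i}^{j-1}\frac{W_i}{W_l}.
\]
The number $N_j$ is an effective population size. Since $\sum_{l\ge i}p_{l+1}W_i/W_l\le1$, we have
\begin{equation}\label{eq:N}
N_j\le j\qquad\text{and}\qquad N_j\le1/\min_{i\le j}p_i.
\end{equation}
Both scales compare $a_j$, which is essentially the variance accumulated along one branch by time $j$, with the logarithm of the number of branches competing at that time.

\begin{theorem}\label{thm:upper}
There are universal constants $c,C>0$ such that, for every weight sequence, every $n\ge1$ and every $x\ge0$,
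\[
\P\bigl(|\haut(\T_n)-\E\haut(\T_n)|\ge x\,\os_n\bigr)\le Ce^{-cx}.
\]
In particular, $\Var(\haut(\T_n))\le C\os_n^2\le Ca_n$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Assume \eqref{eq:A}. For every $\eps>0$ there is $C$, depending only on $\eps$ and $p_*$, such that for every $n\ge1$ and every interval $I$ of length $|I|$,
\[
\P(\haut(\T_n)\in I)\le\eps+C\,\frac{1+|I|}{\us_n}.
\]
In particular, $1+\Var(\haut(\T_n))\ge c\,\us_n^2$, where $c>0$ depends only on $p_*$.
\end{theorem}

The two bounds match in the following situations.

\begin{corollary}\label{cor:var}
\begin{enumerate}
\item If $\sum_{i\ge n}p_i^2=O(n^{-\delta})$ for some $\delta>0$, then
\[
1+\Var(\haut(\T_n))\asymp\max_{j\le n}\frac{1+\log(W_j/w_1)}{\log(j+1)}.
\]
\item If the weights are positive, \eqref{eq:A} holds and $p_j\le Cp_i$ for all $i\le j$, then
\[
1+\Var(\haut(\T_n))\asymp\ts_n^2\coloneqq\max_{j\le n}\frac{a_j}{\log(e+1/(p_ja_j))}.
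\]
This applies in particular whenever $(W_n)$ is increasing and log-concave.
\end{enumerate}
In both cases, $\haut(\T_n)$ is tight after a deterministic centering if and only if $\log W_n=O(\log n)$. The ``only if'' part holds for every sequence satisfying \eqref{eq:A}.
\end{corollary}

\begin{remark}
No asymptotic regularity of $W_n$ is needed in (i). The condition $\sum_{i\ge n}p_i^2=O(1/n)$, used in \cite{PS1,PS2} on top of such regularity, gives $a_n=O(\log n)$ by the Cauchy--Schwarz inequality on dyadic blocks. So it implies on its own that the variance is bounded. By Theorem~\ref{thm:upper}, the variance is also bounded for every summable weight sequence. On the other hand, we do not claim that the two scales in \eqref{eq:scales} agree for all sequences, and the results above do not locate $\E\haut(\T_n)$.
\end{remark}

\subsection{Super-polynomially growing total weight}

We now turn to limit laws, in the regime $np_n\to\infty$. The relevant parameter is $np_n^2$. When it tends to $0$, we assume that
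\begin{equation}\label{eq:reg}
p_n\sim\bar p_n,\quad\text{where $(\bar p_n)$ is non-increasing, $(n\bar p_n)$ is non-decreasing and $n\bar p_n\to\infty$.}
\end{equation}
The divergence of $n\bar p_n$ may be arbitrarily slow. In this case we set
\[
\theta_n\coloneqq\sqrt{\frac{2\log(1/(np_n^2))}{a_n}}.
\]
To describe the critical case, let $\tau_{l,l'}$ be the time at which $l$ and $l'$ merge in Kingman's coalescent on $\{1,2,\dots\}$, with $\tau_{l,l}=0$. For $\rho>0$, and given the coalescent, let $(X_l)_{l\ge1}$ be centered Gaussian with covariance $\exp(-\tau_{l,l'}/\rho)$. Set $\cM_\rho\coloneqq\sup_lX_l$.

\begin{theorem}\label{thm:limit}
Assume that the weights are positive. The following convergences hold in distribution.
\begin{enumerate}
\item If $np_n^2\to\infty$ and \eqref{eq:A} holds, then $(\haut(\T_n)-a_n)/\sqrt{v_n}\to\mathcal N(0,1)$.
\item If $np_n^2\to\rho/2\in(0,\infty)$, then $(\haut(\T_n)-a_n)/\sqrt{a_n}\to\cM_\rho$. This limit is finite, and it is neither Gaussian nor Gumbel.
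\item If $np_n^2\to0$ and \eqref{eq:reg} holds, then $\theta_n(\haut(\T_n)-\E\haut(\T_n))\to\cG-\E\cG$. Moreover,
\[
\E\haut(\T_n)=a_n+(1+o(1))\theta_na_n\qquad\text{and}\qquad\Var(\haut(\T_n))\sim\frac{\pi^2}{6\theta_n^2}.
\]
\end{enumerate}
\end{theorem}

Under one more assumption we can identify the centering in (iii). For $b\in[0,1)$, let $\varphi$ be the increasing limit, as $A\to\infty$, of the bounded solutions of
\begin{equation}\label{eq:pde}
\partial_s\varphi=\tfrac12\partial_y^2\varphi-\tfrac12e^{bs/2}\varphi^2,\qquad\varphi(0,y)=A\1_{y<0}.
\end{equation}
By the comparison principle $0<\varphi(s,y)\le2/s$, and $\varphi$ is continuous for $s>0$.

\begin{theorem}\label{thm:center}
In case (iii) of Theorem~\ref{thm:limit}, assume that $a_n/\bigl(np_n\log(1/(np_n^2))\bigr)\to b\in[0,1)$. Then
\[
\kappa_b\coloneqq\lim_{s\to\infty}e^{-s/2}\int_\R e^y\varphi(s,y)\dd y
\]
exists in $(0,\infty)$, and
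\[
\sup_{h\in\Z}\Bigl|\P(\haut(\T_n)<h)-\exp\Bigl(-\kappa_b\frac{\theta_n^2}{p_n}\,\P(S_{0,n}\ge h)\Bigr)\Bigr|\xrightarrow[n\to\infty]{}0.
\]
\end{theorem}

Thus the height behaves like the maximum of $\kappa_b\theta_n^2/p_n$ independent copies of the depth of the last vertex.

\paragraph{Examples.}
\begin{itemize}
\item \textbf{For $W_n=\exp((\log n)^\beta)$ with $\beta>1$}, we have $p_n\sim\beta(\log n)^{\beta-1}/n$ and $b=1/\beta$. The variance is equivalent to $\frac{\pi^2}{12}(\log n)^{\beta-1}$, and the effective number of independent copies is $\frac2\beta\kappa_{1/\beta}\,n(\log n)^{2-2\beta}$.
\item \textbf{For $W_n=\exp(n^\delta)$ with $\delta\in(0,1/2)$}, we have $p_n\sim\delta n^{\delta-1}$, $b=0$, and both $a_n$ and $v_n$ equal $n^\delta+O(1)$. Put $\ell_n\coloneqq(1-2\delta)\log n$. Cram\'er's moderate deviation estimate turns Theorem~\ref{thm:center} into
\[
\haut(\T_n)=n^\delta+\frac{n^{\delta/2}}{\sqrt{2\ell_n}}\Bigl(2\ell_n+\frac12\log\ell_n+\log\frac{\kappa_0}{\delta\sqrt\pi}+\cG_n\Bigr),\qquad\cG_n\to\cG\text{ in distribution}.
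\]
The logarithmic correction has coefficient $+1/2$, in contrast with the $-3/2$ of the polynomial regime.
\item \textbf{For $W_n=\exp(n^\delta)$ with $\delta\in[1/2,1]$}, the fluctuations are of order $n^{\delta/2}$. The limit is $\cM_{1/2}$ if $\delta=1/2$ and is Gaussian if $\delta>1/2$.
\end{itemize}

\subsection{Link with branching random walks and related work}

Bounded variance of the height is a classical theme for random trees. See \cite{DR,Drm,Reed} for binary search trees and \cite{ABF} for the uniform recursive tree. Those proofs use a branching property, as does Fang's tightness theorem for time-inhomogeneous branching random walks \cite{Fang}. As explained in \cite{PS2}, a WRT has no such property, but it resembles a branching random walk at time $\log n$ whose accumulated variance is $a_n$. In this analogy, assumption \eqref{eq:reg} corresponds to a convex variance profile, as studied for branching Brownian motion in \cite{BH}. The logarithmic gain of $\os_n^2$ over $a_n$ is an instance of superconcentration \cite{Cha}.

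Our substitute for the branching property is negative association. It shows that the expected numbers of tall subtrees satisfy an equation of F-KPP type. The nonlinearity is not explicit, but it lies between two explicit functions. We analyze this equation by counting the sign changes of a difference of solutions. This idea goes back to \cite{KPP}, and it was used to prove tightness in random environment in \cite{CDO,CD}. Our insertion lemma is a discrete counterpart of Nazarov's anti-concentration inequality for Gaussian maxima \cite{Naz}. The last step of the proof of the Gumbel limit, in which extremal points are moved by independent Gaussian shifts, is inspired by \cite{BL}. Equation \eqref{eq:pde} is that of the support of a super-Brownian motion; see \cite{LS} for its role in critical branching random walks.

Backward constructions of recursive trees by coalescence appear in \cite{ABE,BBKK}. For WRTs, Mailler and Uribe Bravo \cite{MUB} describe the ancestral lines of two vertices. They study typical depths for weights like those in our examples, up to $\delta=1/2$. A transition at the exponent $1/2$ also occurs in the shape of the recursive trees with limited memory of Angel, Bhamidi, Donderwinkel, Maitra and Sakanaveeti \cite{ABDMS}, who predict that it affects the fluctuations of the height in their model.

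\subsection{Organization of the paper}

Section~\ref{sec:def} derives the recursion and some a priori bounds. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}. Theorem~\ref{thm:lower} and Corollary~\ref{cor:var} are proved in Section~\ref{sec:lower}. Section~\ref{sec:appl} applies these tools to super-polynomial weights and proves Theorems~\ref{thm:limit} and~\ref{thm:center}.

\section{Definitions and a recursion for tall subtrees}\label{sec:def}

The weights are arbitrary in this section.

\subsection{Some definitions}

\paragraph{Forests.}
For $0\le i\le n$, let $\F_{i,n}$ be the forest induced by $\T_n$ on $\{i+1,\dots,n\}$. Thus $\F_{0,n}=\T_n$. The height of a forest is the largest height of its trees, and the empty forest $\F_{n,n}$ has height $-1$. For $i\ge1$, the roots of $\F_{i,n}$ are the vertices whose parent lies in $\T_i$. Given $\F_{i,n}$, these parents are independent with law $(w_l/W_i)_{l\le i}$, and they are independent of $\T_i$. So $\F_{i-1,n}$ is obtained by adding the vertex $i$ to $\F_{i,n}$ and attaching each root to it independently with probability $p_i$.

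\paragraph{Lineages.}
To \emph{run $K$ lineages from $j$ to $m$}, start with $K$ particles. At the steps $i=j,j-1,\dots,m+1$, each current particle selects $i$ independently with probability $p_i$, and those that do so merge into one particle. Let $\Gamma_l$ be the set of indices selected by the particle containing $l$. Then $|\Gamma_l|$ is distributed as $S_{m,j}$. The sets $\Gamma_l$ describe the ancestors in $(m,j]$ of $K$ given roots of $\F_{j,n}$, or of $K$ extra vertices attached independently to $\T_j$. When $m=0$, the depth of the $l$th of these vertices is $|\Gamma_l|$. Following the root of a highest tree, or an extra vertex if $j=n$, we get
\begin{equation}\label{eq:Y}
\haut(\T_n)\ge\haut(\F_{j,n})+Y,\qquad\text{where $Y$ is distributed as $S_{0,j}$.}
\end{equation}
We will use the standard bounds, for $t=a_j-a_i$, $|\lambda|\le1$ and $x>0$,
\begin{equation}\label{eq:bern}
1\le\E e^{\lambda(S_{i,j}-t)}\le e^{\lambda^2t},\qquad\P(|S_{i,j}-t|\ge x)\le2e^{-x^2/(2t+x)}.
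\end{equation}

\subsection{Negative association}

Fix $n$. For $k\ge0$, let $R_i(k)$ be the number of trees of $\F_{i,n}$ of height at least $k$, and let $r_i(k)\coloneqq\E R_i(k)$. Then $r_0(k)=\P(\haut(\T_n)\ge k)$, $r_n(k)=0$, and
\begin{equation}\label{eq:rec}
r_{i-1}(k)=(1-p_i)r_i(k)+q_i(k),
\end{equation}
where $q_i(0)=1$ and $q_i(k)=1-\E(1-p_i)^{R_i(k-1)}$ for $k\ge1$. Define
\[
f_i^-(x)\coloneqq1-e^{-p_ix},\qquad f_i^+(x)\coloneqq\min\bigl(p_ix,\,1-(1-p_i)^x\bigr).
\]

\begin{lemma}\label{lem:NA}
For $s\in[0,1]$ and $k\ge0$, we have $\Var R_i(k)\le r_i(k)$ and $\E(1-s)^{R_i(k)}\le e^{-sr_i(k)}$. Consequently, for $k\ge1$,
\begin{equation}\label{eq:q}
f_i^-(r_i(k-1))\le q_i(k)\le f_i^+(r_i(k-1)).
\end{equation}
\end{lemma}

\begin{proof}
A random vector is negatively associated (NA) if non-decreasing functions of disjoint sets of its coordinates have non-positive covariance \cite{JP}. For $l>i$, let $Z_l$ be one plus the height of the tree of $\F_{i,n}$ rooted at $l$, and let $Z_l=0$ if $l$ is not a root. We show by downward induction on $i$ that $(Z_l)_{l>i}$ is NA.

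Let $(\xi_l)$ be independent Bernoulli$(p_i)$ variables. To pass from $i$ to $i-1$, first split each coordinate $Z_l$ into the two coordinates $Z_l\xi_l$ and $Z_l(1-\xi_l)$. Then replace the family $(Z_l\xi_l)_l$ by the single coordinate $1+\max_lZ_l\xi_l$, an empty maximum being $0$. The second operation clearly preserves NA.

It remains to check that splitting one coordinate preserves NA. Let $f,g$ be non-decreasing functions of disjoint sets of the new coordinates. Given $\xi_l$, one of the two halves is zero, so $f$ and $g$ are non-decreasing functions of disjoint sets of the old coordinates. Their conditional covariance is therefore non-positive. If each of $f,g$ involves one of the halves, then $\E[f\mid\xi_l]$ and $\E[g\mid\xi_l]$ are monotone in $\xi_l$ in opposite directions. Otherwise one of these conditional expectations is constant. In both cases the covariance of $f$ and $g$ is non-positive.

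So $R_i(k)$ is a sum of NA indicators $I_l\coloneqq\1_{Z_l>k}$. This gives the variance bound, and also $\E\prod_l(1-sI_l)\le\prod_l(1-s\E I_l)\le e^{-sr_i(k)}$. The lower bound in \eqref{eq:q} follows. The upper bounds come from a union bound and from Jensen's inequality.
\end{proof}

We set $r_i(k)\coloneqq\infty$ for $k<0$. Then
\begin{align}
r_{i-1}(k)&\ge(1-p_i)r_i(k)+f_i^-(r_i(k-1)),&&k\in\Z,\label{eq:super}\\
r_{i-1}(k)&\le(1-p_i)r_i(k)+p_ir_i(k-1),&&k\ge1.\label{eq:sub}
\end{align}
We call \emph{linear recursion} the equality case of \eqref{eq:sub}.

\subsection{A priori bounds}

\begin{lemma}\label{lem:apriori}
Write $N=N_n$ and $t_i=a_n-a_i$. For $0\le i\le n$ and $k\ge0$:
\begin{enumerate}
\item $r_i(k)\le N\,\P(S_{i,n}\ge k)$;
\item $r_i(k)\le1+4N/(k+4)$;
\item $r_i(k)\le C(1+N\lambda^2)e^{-\lambda k}\E e^{\lambda S_{i,n}}$ if $\lambda\in(0,1]$ and $\lambda^2t_i\ge1$, where $C$ is universal.
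\end{enumerate}
\end{lemma}

\begin{proof}
For $i\ge1$, iterating \eqref{eq:rec} gives $r_i(k)=\sum_{l=i+1}^nc_lq_l(k)$ with $c_l=W_i/W_{l-1}$. Here $\sum c_l\le N$ and $\sum c_lp_l\le1$. In particular $r_i(0)\le N$. Part (i) follows from \eqref{eq:sub}, because its right-hand side solves the linear recursion.

(ii) Let $x_k\coloneqq1\vee\max_ir_i(k)\le N$ and $x=x_{k-1}$. By \eqref{eq:q}, $q_l(k)\le\phi(p_l)$, where $\phi(p)=1-(1-p)^x$ is concave, non-decreasing and zero at $0$. Jensen's inequality gives
\[
x_k\le N\phi(1/N)=x\int_0^1(1-u/N)^{x-1}\dd u\le x\Bigl(1-\frac{x-1}{4N}\Bigr).
\]
Hence $1/(x_k-1)\ge1/(x_{k-1}-1)+1/(4N)$, which proves (ii).

(iii) Take $C=8e^{10}$. For $\lambda>1/2$, the claim follows from (i). Suppose it holds for $2\lambda\le1$; we prove it for $\lambda$. The proposed bound solves the linear recursion, and at $k=0$ it is at least $N\lambda^2e^{1/\lambda}\ge N$. So it suffices to check it at the largest $i$ with $\lambda^2t_i\ge1$, where $\lambda^2t_i\le2$. Put $z=\lambda(k-t_i)$. By \eqref{eq:bern}, it is enough to show $r_i(k)\le C(1+N\lambda^2)e^{-z}$.

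If $z\ge10$, this follows from the bound for $2\lambda$, which gives $r_i(k)\le4e^8C(1+N\lambda^2)e^{-2z}$. If $z<10$ and $k\ge t_i/2$, it follows from (ii). If $k<t_i/2$, use $r_i(k)\le N$ and $e^{-z}\ge e^{1/(2\lambda)}\ge1/(4\lambda^2)$.
\end{proof}

By (i) with $i=0$, for every $j$ and $x>0$,
\begin{equation}\label{eq:crude}
\P(\haut(\T_j)\ge a_j+x)\le2N_je^{-x^2/(2a_j+x)}.
\end{equation}

\section{Upper bound for the fluctuations}\label{sec:upper}

\subsection{Strategy}

We cut the tree at an index $m$ with $a_m$ of order $\os_n^2$. After $m$, two given lineages rarely merge, and we show that $r_m$ decreases at rate at least $c/\os_n$, wherever its front lies. Before $m$, lineages may merge many times. There we use only \eqref{eq:sub} and a stopping argument, and the fluctuations we collect are those of a single walk, of order $\sqrt{a_m}$.

\subsection{Steepness of the front}

For $\theta>0$ and $\alpha\in(0,1]$, let
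\[
D_{m,j}(\theta,\alpha)\coloneqq\frac{e^{2\theta}}{2\alpha}\sum_{i=m+1}^jp_i^2e^{\zeta a_i},\qquad\text{where }\zeta\coloneqq\frac{(1+\alpha)e^{2\theta}\theta^2}2.
\]

\begin{lemma}\label{lem:subsol}
Let $u_i\colon\Z\to[0,\infty]$, for $m\le i\le j$, satisfy the inequality \eqref{eq:super}. For some $A>0$, let $G_i(k)\coloneqq Ae^{-\theta k}\E e^{\theta S_{i,j}}$. Let $(\ell_i)$ solve the linear recursion on $\Z$, with $0\le\ell_j\le\min(u_j,G_j)$. Then
\[
u_m\ge\ell_m-D_{m,j}(\theta,\alpha)^\alpha G_m^{1+\alpha}.
\]
\end{lemma}

\begin{proof}
Set $d_j=0$ and $d_{i-1}=e^{\zeta p_i}d_i+e^{2\theta}p_i^2/(2\alpha)$, so that $d_m\le D_{m,j}(\theta,\alpha)$. We prove $u_i\ge\ell_i-d_i^\alpha G_i^{1+\alpha}$ by downward induction. Note that $G$ solves the linear recursion, so $0\le\ell_i\le G_i$.

Fix $k$ and write $G=G_{i-1}(k)$. We may assume $p_i>0$, and also $d_{i-1}G<1$, since otherwise the claimed lower bound is non-positive. The second derivative of $\lambda\mapsto\log\E e^{\lambda B_i}$ is at most $p_ie^{2\theta}$ on $[0,2\theta]$. Therefore
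\[
\E e^{(1+\alpha)\theta B_i}\le e^{\alpha\zeta p_i}(\E e^{\theta B_i})^{1+\alpha}.
\]
The positive part of $(\ell_i-d_i^\alpha G_i^{1+\alpha})(k-1)$ is at most $\min(u_i(k-1),e^\theta G)$. Using that $f_i^-$ is non-decreasing and $f_i^-(x)\ge p_ix-p_i^2x^2/2$, we get
\[
u_{i-1}(k)\ge\ell_{i-1}(k)-(e^{\zeta p_i}d_i)^\alpha G^{1+\alpha}-\tfrac12e^{2\theta}p_i^2G^2.
\]
Now $G^2\le d_{i-1}^{\alpha-1}G^{1+\alpha}$. By concavity of $x\mapsto x^\alpha$, we have $(e^{\zeta p_i}d_i)^\alpha+\frac12e^{2\theta}p_i^2d_{i-1}^{\alpha-1}\le d_{i-1}^\alpha$. This completes the induction.
\end{proof}

\begin{proposition}\label{prop:steep}
Let $D=D_{m,n}(\theta,\alpha)$. For all integers $k,y\ge0$ and all $0\le x\le e^{\theta y}r_m(k+y)$,
\[
r_m(k)\ge x\bigl(1-(Dx)^\alpha\bigr).
\]
\end{proposition}

\begin{proof}
We first write \eqref{eq:rec} as a closed equation. For $k\ge1$ define
\[
f_{i,k}(x)\coloneqq\max\bigl(f_i^-(x),\min(p_ix,q_i(k))\bigr),
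\]
and let $f_{i,k}\coloneqq f_i^-$ for $k\le0$. These functions are non-decreasing, and $f_i^-(x)\le f_{i,k}(x)\le\min(p_ix,1)$. By \eqref{eq:q}, $q_i(k)=f_{i,k}(r_i(k-1))$ for $k\ge1$. Let $u$ solve the same equation on $\Z$ with exponential data:
\[
u_n(k)=Ae^{-\theta k},\qquad u_{i-1}(k)=(1-p_i)u_i(k)+f_{i,k}(u_i(k-1)).
\]
With $G_i(k)=Ae^{-\theta k}\E e^{\theta S_{i,n}}$, the bound $f_{i,k}(x)\le p_ix$ and Lemma~\ref{lem:subsol} give
\begin{equation}\label{eq:sandwich}
G_m\bigl(1-(DG_m)^\alpha\bigr)\le u_m\le G_m.
\end{equation}

We claim that $r_i$ and $u_i$ cross at most once: there is $k_i\ge0$ such that $r_i\ge u_i$ on $[0,k_i)$ and $r_i\le u_i$ on $[k_i,\infty)$. This holds with $k_n=0$. Assume it holds for $i$. By monotonicity of $f_{i,k}$, we have $r_{i-1}(k)\le u_{i-1}(k)$ for $k>k_i$ and $r_{i-1}(k)\ge u_{i-1}(k)$ for $1\le k<k_i$. If $k_i>0$, the latter also holds at $k=0$, because $q_i(0)=1\ge f_{i,0}$. Whatever the order at $k_i$, one of $k_i$ and $k_i+1$ can serve as $k_{i-1}$.

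By continuity we may assume $0<x<e^{\theta y}r_m(k+y)$. Choose $A$ so that $G_m(k)=x$. Then $u_m(k+y)\le xe^{-\theta y}<r_m(k+y)$, so $k+y<k_m$. Hence $r_m(k)\ge u_m(k)$, and \eqref{eq:sandwich} concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Write $\sigma=\os_n$ and $H=\haut(\T_n)$. The term $j=1$ in \eqref{eq:scales} shows that $\sigma>3/4$. Let $\theta=1/(4\sigma)$ and fix $x\ge2$. Let $m$ be the largest index in $[0,n]$ with $a_m\le x\sigma^2$, so that $\theta^2a_m\le x/16$.

\medskip\noindent\textit{After $m$.}
If $m<j\le n$, then $a_j\ge2\sigma^2$, and \eqref{eq:scales} gives $\sum_{i=j}^np_i^2\le2e^{-a_j/\sigma^2}$. Grouping the indices according to the interval $(x+l,x+l+1]$ that contains $a_i/\sigma^2$, we find
\[
D_{m,n}(\theta,1)\le\sum_{i=m+1}^np_i^2e^{a_i/(2\sigma^2)}\le\sum_{l\ge0}2e^{-(x+l)}e^{(x+l+1)/2}\le9e^{-x/2}.
\]
Let $\Lambda\coloneqq e^{x/2}/36$. Proposition~\ref{prop:steep}, applied with $2\Lambda$ in place of $x$, shows that for integers $k,y\ge0$,
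\begin{equation}\label{eq:decay}
r_m(k)<\Lambda\quad\Longrightarrow\quad r_m(k+y)\le2\Lambda e^{-\theta y}.
\end{equation}

\medskip\noindent\textit{The centering.}
Define
\[
h\coloneqq\max\{k+a_j:\ 0\le j\le m,\ k\ge-1,\ r_j(k)\ge\Lambda\}.
\]
This is finite, and $h\ge a_m-1$ because $r_m(-1)=\infty$.

\medskip\noindent\textit{Lower tail.}
Let $(j,k)$ attain the maximum. By Lemma~\ref{lem:NA} with $s=1$, we have $\P(\haut(\F_{j,n})<k)\le e^{-\Lambda}$. By \eqref{eq:Y} and \eqref{eq:bern}, for $y>0$,
\begin{equation}\label{eq:lowtail}
\P(H\le h-y)\le e^{-\Lambda}+e^{-\theta y+x/16}.
\end{equation}

\medskip\noindent\textit{Upper tail.}
Let $k_0>h+2$ be an integer and let $Z_j\coloneqq k_0-S_{0,j}$. Let $\tau$ be the first $j$ such that $Z_j+a_j\le h+2$ or $j=m$. For $j<\tau$ we have $Z_j>h+2-a_m\ge1$. By \eqref{eq:sub}, $r_{j\wedge\tau}(Z_{j\wedge\tau})$ is therefore a submartingale. We claim that
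\[
r_\tau(Z_\tau)\le2\Lambda e^{-\theta(Z_\tau+a_\tau-h-2)}.
\]
Indeed, $Z_j+a_j$ decreases by at most $1$ at each step, so $Z_\tau+a_\tau>h+1$. Thus $Z_\tau\ge0$, and $r_\tau(Z_\tau)<\Lambda$ by the definition of $h$. This proves the claim when $Z_\tau+a_\tau\le h+2$. Otherwise $\tau=m$, and the claim follows from \eqref{eq:decay} with $k=\lfloor h-a_m\rfloor+1$.

Since $e^{\theta(S_{0,j}-a_j)}$ is also a submartingale, we obtain
\begin{equation}\label{eq:uptail}
\P(H\ge k_0)=r_0(k_0)\le2\Lambda e^{-\theta(k_0-h-2)}\,\E e^{\theta(S_{0,m}-a_m)}\le C\Lambda e^{-\theta(k_0-h)+x/16}.
\end{equation}

Together, \eqref{eq:lowtail} and \eqref{eq:uptail} give $\P(|H-h|\ge8x\sigma)\le Ce^{-x}$. The number $h$ depends on $x$, but once $Ce^{-x}<1/2$ it lies within $8x\sigma$ of a median $\mu$ of $H$. Hence $\P(|H-\mu|\ge16x\sigma)\le Ce^{-x}$ for all $x\ge0$, with a universal constant. In particular $|\E H-\mu|\le C\sigma$, and the theorem follows.\qed

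\section{Lower bound for the fluctuations}\label{sec:lower}

We assume \eqref{eq:A} throughout this section. Let $o_i\coloneqq p_i/(1-p_i)$, and let $o_*\ge1$ be an upper bound for $(o_i)_{i\ge2}$. Constants may depend on $p_*$.

\subsection{Strategy}

Only a limited number of lineages can carry the height through the first part of the tree, and together they leave most vertices unused. Inserting $y$ unused vertices into the winning lineage raises the height by exactly $y$. We show that this changes probabilities by a bounded factor as long as $y\le\us_n$. So the law of the height is spread over at least about $\us_n$ values.

\subsection{The insertion lemma}

Run $K\ge1$ lineages from $j$ to $m$, and give them deterministic integer initial heights $h_1,\dots,h_K$. The particles present at the end partition $\{1,\dots,K\}$ into \emph{classes}. The height of a class is the maximum of $h_l+|\Gamma_l|$ over its members. Let $Z(k)$ be the number of classes of height exactly $k$. An index of $(m,j]$ is \emph{unused} if it belongs to no $\Gamma_l$; the index $1$ is never unused. Set
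\[
\Sigma\coloneqq\sum_{i\text{ unused}}o_i,\qquad\cE(U,V)\coloneqq\bigl\{\Sigma\ge U,\ \max_l|\Gamma_l|\le V\bigr\}.
\]

\begin{lemma}\label{lem:insert}
Let $t=a_j-a_m$.
\begin{enumerate}
\item For $k\in\Z$ and integers $0\le y\le U/o_*$,
\[
\E Z(k+y)\ge\Bigl(\frac{U-yo_*}{V+y}\Bigr)^y\,\E\bigl[Z(k)\1_{\cE(U,V)}\bigr].
\]
\item $\E|\Sigma-t|\le C(1+\sqrt t+\log K)$, and $\P(\max_l|\Gamma_l|\ge t+x)\le2Ke^{-x^2/(2t+x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n_i$ be the number of particles just before step $i$, and let $c_i$ be the number of those that select $i$. A configuration $\omega=(\Gamma_l)_{l\le K}$ has probability $\prod_ip_i^{c_i}(1-p_i)^{n_i-c_i}$.

(i) Call \emph{leader} of a class its smallest member among those realizing its height. Take $\omega\in\cE(U,V)$, the leader $l$ of a class of height $k$, and a set $J$ of $y$ unused indices. Define $\omega'$ by letting the particle containing $l$ also select every $i\in J$. It does so alone, so the numbers $n_i$ and the classes are unchanged, and $\P(\omega')=\P(\omega)\prod_{i\in J}o_i$. The set $\Gamma_l$ gains $y$ elements and every other set gains at most $y$. Hence $l$ is still the leader of its class, whose height is now $k+y$.

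Given $(\omega,l)$, the sum of $\prod_{i\in J}o_i$ over all $J$ is at least $(U-yo_*)^y/y!$. Conversely, $(\omega',l,J)$ determines $\omega$, and $J$ is a subset of the new set $\Gamma_l$, which has at most $V+y$ elements. So each pair $(\omega',l)$ arises at most $(V+y)^y/y!$ times. Summing over all triples gives (i).

(ii) For $i\ge2$, the conditional mean of $o_i\1_{i\text{ unused}}$ given the previous steps is $p_i(1-p_i)^{n_i-1}$. The difference between $\Sigma$ and the sum of these conditional means is a martingale with variance at most $\sum o_i^2\le Ct$. Moreover,
\[
p_i\bigl(1-(1-p_i)^{n_i-1}\bigr)=\frac{\E[c_i\1_{c_i\ge2}\mid n_i]}{n_i}\le2\,\E\Bigl[\frac{n_i-n_{i-1}}{n_i}\Bigm|n_i\Bigr],
\]
and $\sum_i(n_i-n_{i-1})/n_i\le\log K$. The index $1$ contributes an error of at most $1$. This proves the first bound. The second is a union bound.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

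Write $\sigma=\us_n$. We may assume that $\sigma$ is larger than any given constant depending on $\eps$ and $p_*$, since otherwise the statement is trivial. Below, w.h.p.\ refers to $\sigma\to\infty$, uniformly in the weights. Let $j$ attain the maximum in \eqref{eq:scales}, and put $L=\log(e+N_j/a_j)=a_j/\sigma^2$. Then $a_j\ge\sigma^2$ and $\log N_j=o(a_j)$. Let $m$ be the first index with $a_m\ge a_j/3$.

Call a root of $\F_{m,j}$ \emph{relevant} if its tree in $\F_{m,j}$ has height at least $a_j/3$. By Lemma~\ref{lem:apriori}(ii) applied to $\T_j$, the number $K$ of relevant roots has mean at most $12e^L$. By \eqref{eq:crude}, $\haut(\T_m)\le a_j/2$ w.h.p. On this event, a vertex of $\T_n$ that does not descend from a relevant root has depth at most $\frac56a_j+2+\haut(\F_{j,n})$. By \eqref{eq:Y}, $\haut(\T_n)\ge\frac9{10}a_j+\haut(\F_{j,n})$ w.h.p. So w.h.p.\ $K\ge1$ and $\haut(\T_n)$ equals the largest depth $\widetilde H$ of a descendant of a relevant root.

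Condition on $\F_{m,n}$, and suppose that $1\le K\le48e^L/\eps$. The upper bound fails with probability at most $\eps/4$. Run the lineages of the relevant roots from $m$ to $0$, with the heights of their trees in $\F_{m,n}$ as initial heights. There is a single final class, and its height is $\widetilde H$.

Let $t=a_m$. As $1\le L\le t$, Lemma~\ref{lem:insert}(ii) provides $A=A(\eps,p_*)$ such that $\cE\coloneqq\cE(t-A\sqrt{tL},t+A\sqrt{tL})$ has conditional probability at least $1-\eps/4$. For $1\le y\le\sigma$ we have $y\le\sqrt{3tL}$, and $\sqrt{L/t}\le\sqrt3/\sigma$. So the factor in Lemma~\ref{lem:insert}(i) is at least $(1-C/\sigma)^\sigma\ge c$. Summing over these values of $y$ gives, for every $k$,
\[
1\ge c\lfloor\sigma\rfloor\,\P(\widetilde H=k,\ \cE\mid\F_{m,n}).
\]
Summing over $k\in I$ proves the first claim. For the second, take $\eps=1/4$ and let $I$ be the interval of two standard deviations around the mean.\qed

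\subsection{Proof of Corollary~\ref{cor:var}}

By \eqref{eq:N}, $\us_n^2\ge\max_{j\le n}a_j/\log(e+j)$. Under \eqref{eq:A}, this tends to infinity unless $\log W_n=O(\log n)$. Theorem~\ref{thm:lower} then rules out tightness for every centering.

In case (i), assumption \eqref{eq:A} holds, and $\os_n^2\le C\max_{j\le n}a_j/\log(e+j)$. The variance estimate and the criterion for tightness follow.

In case (ii), \eqref{eq:N} gives $N_j\le C/p_j$, so $\us_n\ge c\ts_n$. If $a_j\ge2\ts_n^2$, then $p_ia_i\le2e^{-a_i/\ts_n^2}$ for $j\le i\le n$. Hence
\[
\sum_{i=j}^np_i^2\le\frac2{a_j}\int_{a_j-1}^\infty e^{-x/\ts_n^2}\dd x\le Ce^{-a_j/\ts_n^2},
\]
which shows that
\begin{equation}\label{eq:osts}
\os_n\le C\ts_n.
\end{equation}
This gives the variance estimate. Finally, if $a_n=O(\log n)$, then $p_n\le Ca_n/n$ and case (i) applies.\qed

\section{Application to super-polynomial weights}\label{sec:appl}

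\subsection{Strategy}

The number of lineages that survive for a macroscopic time is of order $1+N_n/a_n$. In cases (i) and (ii) of Theorem~\ref{thm:limit} it is bounded, so a finite sample of lineages suffices. In case (iii) it diverges. There, Proposition~\ref{prop:steep} shows that $r_m$ decreases at rate at least $\theta_n$, and Lemma~\ref{lem:insert} shows that it decreases at rate at most $\theta_n$. This exact exponential shape yields the Gumbel law. To locate the front, we finally study \eqref{eq:rec} separately near $n$, where it becomes \eqref{eq:pde}, and away from $n$, where it is nearly linear.

\subsection{The Gaussian and critical cases}

\begin{proof}[Proof of Theorem~\ref{thm:limit}(i) and (ii)]
In both cases $a_n\ge c\sqrt n$, $v_n\asymp a_n$ and, by \eqref{eq:N}, $N_n\le Ca_n$. In case (ii), $v_n\sim a_n$. In case (i), let all the $X_l$ be equal to one standard Gaussian variable. In both cases write $\cM=\sup_lX_l$.

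\medskip\noindent\textit{Finitely many lineages.}
Run $K$ lineages from $n$ to $0$ and let $Y_l^{(n)}\coloneqq|\Gamma_l|$. We claim that
\begin{equation}\label{eq:fdd}
\bigl((Y_l^{(n)}-a_n)/\sqrt{v_n}\bigr)_{l\le K}\longrightarrow(X_l)_{l\le K}\qquad\text{in distribution.}
\end{equation}
In case (i), fix $s\in(0,1)$. By the Cauchy--Schwarz inequality, the sum of $p_i^2$ over the indices $i\le n$ with $a_i>(1-s)a_n$ is at least $s^2a_n^2/n\to\infty$. So w.h.p.\ all the lineages merge within these indices, whose contribution to each $Y_l^{(n)}$ has variance at most $sa_n+1$. Letting $s\to0$ and using the central limit theorem for $Y_1^{(n)}$ gives \eqref{eq:fdd}.

In case (ii), construct the lineages from $K$ independent copies of $(B_i)$, each particle using the copy of its smallest member. On the time scale $s=a_i/a_n$, the $K$ centered and rescaled walks converge to independent Brownian motions. For $0<s<s'\le1$, the sums of $p_i^2$ and of $p_i^3$ over $sa_n<a_i\le s'a_n$ tend to $\rho\log(s'/s)$ and to $0$. So the times at which two given copies both equal $1$ converge to Poisson processes of intensity $\rho\dd s/s$ on $(0,1]$, independent for distinct pairs. They are independent of the Brownian motions, because the joint limit has independent increments. The times in $[0,s]$ contribute a variance of at most $s$. Thus the genealogy converges to Kingman's coalescent in the time $\rho\log(1/s)$, and \eqref{eq:fdd} follows.

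\medskip\noindent\textit{Lower bound.}
We have $\haut(\T_n)\ge\max_{l\le K}Y_l^{(n)}-1$. Letting $n$ and then $K$ tend to infinity shows that every subsequential limit dominates $\cM$ stochastically.

\medskip\noindent\textit{Upper bound.}
Fix a small $\eps>0$ and choose $m$ with $t\coloneqq a_n-a_m=\eps a_n+O(1)$. By Lemma~\ref{lem:apriori}(iii) with $\lambda=t^{-1/2}$,
\[
\limsup_n\P\bigl(\haut(\F_{m,n})\ge t+\eps^{1/4}\sqrt{a_n}\bigr)\le C\eps^{-1}\exp(-\eps^{-1/4}).
\]
By Lemma~\ref{lem:apriori}(ii), the expected number of trees of $\F_{m,n}$ of height at least $t/2$ is at most $C/\eps$. By \eqref{eq:crude}, w.h.p.\ the vertices of $\T_m$ and of the other trees have depth at most $(1-\eps/4)a_n$. So, outside an event of probability at most $C\eps^{-1}\exp(-\eps^{-1/4})+C/(\eps K)+o(1)$,
\[
\haut(\T_n)-a_n\le\max_{l\le K}\bigl(Y_l^{(m)}-a_m\bigr)+\eps^{1/4}\sqrt{a_n}.
\]
Here we follow the roots of the tall trees and add extra lineages to reach $K$. Apply \eqref{eq:fdd} at $m$ and note that $v_m/v_n=1-O(\eps)+o(1)$. Letting $K\to\infty$ and then $\eps\to0$ proves the convergence.

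In case (ii), Lemma~\ref{lem:apriori}(iii) with $\lambda=x/\sqrt{a_n}$ gives $\P(\cM_\rho>x)\le Cx^2e^{-x^2/2}$ for $x\ge1$. So $\cM_\rho$ is finite and is not Gumbel. Since $\cM_\rho\ge X_1$, it could only be Gaussian if it were standard. This is impossible, because $\E\cM_\rho\ge\E\max(X_1,X_2)>0$.
\end{proof}

\subsection{The Gumbel case}\label{sec:gumbel}

From now on $np_n^2\to0$ and \eqref{eq:reg} holds. Set
\[
\gamma_j\coloneqq j\bar p_j,\qquad L_j\coloneqq\log\frac1{j\bar p_j^2},\qquad\bar a_j\coloneqq\sum_{i\le j}\bar p_i\sim a_j,
\]
and write $L=L_n$. Let $\theta$ be any sequence with $\theta\sim\theta_n$. Then $\theta^2a_n\sim2L\to\infty$. Also $\theta\to0$, because $L\le\log n+C=o(a_n)$.

\begin{lemma}\label{lem:reg}
There is $C$ such that, for $j\le n$,
\begin{equation}\label{eq:reg1}
e^{-L_j}\le\bar p_j\bar a_j\le(L_j+C)e^{-L_j}\qquad\text{and}\qquad L_n\bar a_j/\bar a_n\le L_j+C.
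\end{equation}
Consequently $N_n\le C/p_n\le Ca_ne^L$ and $\os_n=O(1/\theta)$. Moreover, for all $\delta>0$ and $\eta\in(0,1]$,
\begin{equation}\label{eq:reg2}
\sum_{j\le n\,:\,\theta^2a_j\ge\delta}p_j^2\,e^{(1-\eta)\theta^2a_j/2}\longrightarrow0.
\end{equation}
\end{lemma}

\begin{proof}
For $i\le j$ we have $\bar p_j\le\bar p_i\le\min(C/\sqrt i,\gamma_j/i)$. Splitting the sum at $i=\gamma_j^2$ gives $\gamma_j\le\bar a_j\le\gamma_j(L_j+C)$, which is the first claim. Next, $L_n\le L_j+\log(n/j)$, and
\[
\bar a_n\ge\bar a_j+\gamma_j\log\frac{n+1}{j+1}\ge\frac{\bar a_j}{L_j+C}\Bigl(L_j+C+\log\frac nj-1\Bigr).
\]
Taking $C\ge1$ gives the second claim. The bounds on $N_n$ and $\os_n$ now follow from \eqref{eq:N} and \eqref{eq:osts}.

The indices $j$ in \eqref{eq:reg2} tend to infinity uniformly. For them, \eqref{eq:reg1} gives $p_ja_j=o(1)\,e^{-(1-\eta/2)\theta^2a_j/2}$. So the sum is at most $o(1)\int_{\delta/2}^\infty e^{-\eta s/4}s^{-1}\dd s$.
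\end{proof}

Fix $M>0$, and let $m$ be the first index with $\theta^2a_m\ge M$. Note that $a_m=o(a_n)$.

\begin{proposition}\label{prop:shape}
There are real numbers $k_n$, with $k_n+a_m=a_n+(1+o(1))\theta a_n$, such that
\begin{equation}\label{eq:shape}
r_m(\lceil k_n+y/\theta\rceil)\longrightarrow e^{-y}\qquad\text{for every }y\in\R.
\end{equation}
Moreover, there are events $\cE_n$ determined by $\F_{m,n}$, with $\P(\cE_n)\to1$, such that for large $n$,
\begin{equation}\label{eq:behind}
\E[R_m(k)\1_{\cE_n}]\le Ce^{C\theta(k_n-k)}\qquad\text{for }0.99a_n\le k\le k_n.
\end{equation}
\end{proposition}

\begin{proof}
Let $k_*$ be the largest $k$ with $r_m(k)\ge1/2$. Fix $\eta\in(0,1/25]$ and put $\theta'=(1-\eta)\theta$. By \eqref{eq:reg2},
\begin{equation}\label{eq:Dsmall}
D_{m,n}(\theta',\eta)\longrightarrow0.
\end{equation}

\medskip\noindent\textit{Position of the front.}
Let $k=\lfloor(a_n-a_m)(1+(1-2\eta)\theta)\rfloor$. Apply Lemma~\ref{lem:subsol} to $u=r$ with the slope $\theta'$, choosing $G_m(k)=1$ and $\ell_n=G_n\1_{(-\infty,0)}$. Then $\ell_m(k)$ is the probability that $S_{m,n}>k$ under the law tilted by $e^{\theta'S_{m,n}}$. It tends to $1$ by Chebyshev's inequality, since $\theta a_n\gg\sqrt{a_n}$. Hence $k_*\ge k$ for large $n$.

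In the other direction, Lemma~\ref{lem:apriori}(iii) with $\lambda=\theta$ gives, for all $k$,
\[
r_m(k)\le\exp\bigl((2+o(1))L-\theta(k-a_n+a_m)\bigr).
\]
As $\eta$ is arbitrary, we conclude that $k_*+a_m=a_n+(1+o(1))\theta a_n$.

\medskip\noindent\textit{The front is steep enough.}
By \eqref{eq:Dsmall} and Proposition~\ref{prop:steep}, letting $\eta\to0$, we have for $y>0$
\begin{equation}\label{eq:half}
\liminf_nr_m(\lceil k_*-y/\theta\rceil)\ge\tfrac12e^y,\qquad\limsup_nr_m(\lceil k_*+y/\theta\rceil)\le\tfrac12e^{-y}.
\end{equation}

\medskip\noindent\textit{The front is not steeper.}
Choose $j$ with $a_j=(1-\eta)a_n+O(1)$, and let $t=a_j-a_m$. Let $K$ be the number of trees of $\F_{j,n}$ of height at least $\eta a_n/2$. By Lemma~\ref{lem:apriori}(ii), $K\le e^{(1+\eta)L}$ w.h.p. Given $\F_{j,n}$, run the lineages of these trees from $j$ to $m$, with their heights as initial heights. Let $\widetilde R(k)\le R_m(k)$ be the number of classes of height at least $k$.

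Suppose that $\widetilde R(k)<R_m(k)$ for some $k\ge(1-\eta/4)a_n$. Then some downward path of length $k$ avoids the $K$ trees, and so $\haut(\T_j)\ge k-1-\eta a_n/2\ge a_j+\eta a_n/5$. By \eqref{eq:crude}, this has probability $o(1)$.

Let $U=(1-\eta\theta)t$ and $V=(1+(1+3\eta)\theta)t$. We have $\sqrt t+L=o(\theta t)$, and $(1+3\eta)^2\theta^2t/2\ge(1+2\eta)L$ for large $n$. So $\cE(U,V)$ holds w.h.p., by Lemma~\ref{lem:insert}(ii). Let $\cE_n$ be the event that $\cE(U,V)$ holds, that $K\le e^{(1+\eta)L}$, and that $\widetilde R=R_m$ on $[(1-\eta/4)a_n,\infty)$.

For $0\le y\le\eta\theta t/o_*$ and large $n$, we have $(U-yo_*)/(V+y)\ge e^{-(1+7\eta)\theta}$. Summing Lemma~\ref{lem:insert}(i) over the heights $k,k+1,\dots$ gives, for such $y$ and for $k\ge(1-\eta/4)a_n$,
\begin{equation}\label{eq:notsteep}
\E[R_m(k)\1_{\cE_n}]\le e^{(1+7\eta)\theta y}\,r_m(k+y).
\end{equation}
By the variance bound in Lemma~\ref{lem:NA}, $\E[R_m(k)\1_{\cE_n^c}]\le(1+r_m(k))\P(\cE_n^c)^{1/2}$. Letting $\eta\to0$, we obtain the inequalities opposite to \eqref{eq:half}. This proves \eqref{eq:shape} with $k_n=k_*-(\log2)/\theta$.

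For \eqref{eq:behind}, take $\eta=1/25$ and $y=\lceil k_n\rceil-k$. If $y\le\eta\theta t/o_*$, use \eqref{eq:notsteep}. Otherwise $\theta y\ge cL$, and we use that $R_m(k)\le K\le e^{2L}$ on $\cE_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}(iii)]
Let $h_l$ be the heights of the trees of $\F_{m,n}$, and let $Y_l$ be the depths of their roots in $\T_n$. Set $\xi_l=\theta(h_l-k_n)$ and $Z_l=\theta(Y_l-a_m)$. Fix $x\in\R$. We study the event
\[
\{\theta(\haut(\T_n)-\mu_n^M)>x\},\qquad\text{where }\mu_n^M\coloneqq k_n+a_m+\frac M{2\theta}.
\]
By \eqref{eq:crude}, $\haut(\T_m)=o(a_n)$ in probability. So w.h.p.\ this event occurs if and only if $\xi_l+Z_l>x+M/2$ for some tree with $h_l\ge0.99a_n$.

Given $\F_{m,n}$, we have $\E e^{\lambda Z_l}\le e^{2\lambda^2M}$ for fixed $\lambda$ and large $n$. Take $\lambda=C+1$, with $C$ as in \eqref{eq:behind}. Then the expected number, on $\cE_n$, of such trees with $\xi_l<-z$ is at most $C(M,x)e^{-z}$. By \eqref{eq:shape}, the number of trees with $\xi_l\ge-z$ is tight. Any fixed number of the $Z_l$ converge to independent $\mathcal N(0,M)$ variables. Indeed, by \eqref{eq:reg2} with $\eta=1$, w.h.p.\ their lineages do not merge at indices with $\theta^2a_i\ge\delta$, and the remaining indices contribute a variance of at most $\delta$.

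Consider a subsequence along which $\sum_l\delta_{\xi_l}$ converges in distribution, vaguely on $(-\infty,\infty]$, to a point process $\Xi$. Along it, the previous paragraph shows that
\[
\P\bigl(\theta(\haut(\T_n)-\mu_n^M)\le x\bigr)\longrightarrow\E\prod_{\xi\in\Xi}(1-g(\xi)),\qquad g(y)\coloneqq\P\bigl(\mathcal N(y,M)>x+M/2\bigr).
\]
By \eqref{eq:shape} and Lemma~\ref{lem:NA}, $\Xi([y,\infty))$ has mean $e^{-y}$ and variance at most $e^{-y}$. We have $\sum_{\xi\in\Xi}g(\xi)=\int\Xi([y,\infty))\dd g(y)$ and $\int e^{-y}\dd g(y)=e^{-x}$. Therefore
\[
\E\Bigl|\sum_{\xi\in\Xi}g(\xi)-e^{-x}\Bigr|\le\int e^{-y/2}\dd g(y)=e^{-x/2-M/8}.
\]
Also, $\max_\xi g(\xi)\le g(z)$ with probability at least $1-e^{-z}$, and $g(z)\to0$ as $M\to\infty$ for fixed $z$. These bounds do not depend on the subsequence. It follows that
\begin{equation}\label{eq:gumbel}
\lim_{M\to\infty}\limsup_{n\to\infty}\bigl|\P\bigl(\theta(\haut(\T_n)-\mu_n^M)\le x\bigr)-\exp(-e^{-x})\bigr|=0.
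\end{equation}
Letting $M$ grow slowly with $n$, we find $\mu_n=a_n+(1+o(1))\theta a_n$ such that $\theta(\haut(\T_n)-\mu_n)\to\cG$. Since $\os_n=O(1/\theta)$, Theorem~\ref{thm:upper} gives the convergence of all moments. The remaining claims follow.
\end{proof}

\subsection{The centering}

We now prove Theorem~\ref{thm:center}, keeping the notation of Section~\ref{sec:gumbel}. Let $\widehat\P$ be the law under which the $B_i$ are independent with parameters $\hat p_i=p_ie^\theta/(1-p_i+p_ie^\theta)$. Set
\[
t_i\coloneqq a_n-a_i,\qquad s_i\coloneqq\theta^2t_i,\qquad\hat t_i\coloneqq\widehat\E S_{i,n},\qquad I_i\coloneqq\theta\hat t_i-\log\E e^{\theta S_{i,n}}.
\]
Since $p_n\to0$ and $\theta\to0$, we have $\hat t_i-t_i\sim\theta t_i$ and $I_i\sim s_i/2$, uniformly in $i<n$. Similarly, $\hat t_0-\hat t_m=a_m+(M+o(1))/\theta$ and $I_0-I_m\to M/2$. By \eqref{eq:reg1} and the intermediate value theorem, we can choose $\theta\sim\theta_n$ such that
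\begin{equation}\label{eq:theta}
(\theta/p_n)e^{-I_0}=\sqrt{2\pi a_n}.
\end{equation}

We use the local limit theorem in the following form (see \cite{Pit}). If $S$ is a sum of independent Bernoulli variables with variance $V$, then
\[
\sup_k\bigl|\sqrt{2\pi V}\,\P(S=k)-e^{-(k-\E S)^2/(2V)}\bigr|\le C/\sqrt V.
\]
Applied under $\widehat\P$, it gives $(\theta^2/p_n)\P(S_{0,n}\ge\hat t_0+x/\theta)\to e^{-x}$. By \eqref{eq:gumbel} and monotonicity, it thus suffices to show that $\theta(\mu_n^M-\hat t_0)\to\log\kappa_b$ for each $M$. By \eqref{eq:shape}, this amounts to $r_m(\lceil\hat t_m\rceil)\to\kappa_be^{M/2}$. Define
\[
\nu_i(k)\coloneqq\frac{p_n}\theta\cdot\frac{e^{\theta k}r_i(k)}{\E e^{\theta S_{i,n}}}\quad\text{for }k\ge0,\qquad\nu_i(k)\coloneqq0\quad\text{for }k<0.
\]
In view of \eqref{eq:theta}, our goal is
\begin{equation}\label{eq:goal}
\sqrt{2\pi a_n}\;\nu_m(\lceil\hat t_m\rceil)\longrightarrow\kappa_b.
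\end{equation}

\paragraph{Step 1: regularity near $n$.}
Fix $b'\in(b,1)$ and $\eta>0$ with $b<(1-\eta)b'$. Choose $n'$ with $a_{n'}=(1-\eta)a_n+O(1)$. For $n'\le i\le n$ we have $p_ia_i\ge cp_na_n$, so $L_i\le(1+o(1))L$ by \eqref{eq:reg1}. Our assumption reads $1/\gamma_i=(b+o(1))L_i/a_i$. Since $\log(n/i)\sim\sum_{l=i+1}^np_l/\gamma_l$ and $\bar p_i/\bar p_n\le n/i$, we get for large $n$
\begin{equation}\label{eq:late}
\log(n/i)\le b's_i/2\qquad\text{and}\qquad p_i\le2p_ne^{b's_i/2},\qquad n'\le i\le n.
\end{equation}
In particular $L_{n'}\ge L-\log(n/n')\ge(1-b'\eta-o(1))L$, and so
\begin{equation}\label{eq:early}
\liminf_n\theta_{n'}^2/\theta^2\ge(1-b'\eta)/(1-\eta)>1.
\end{equation}
Moreover, uniformly for bounded $s_i$,
\begin{equation}\label{eq:layer}
p_i/p_n=e^{bs_i/2}+o(1).
\end{equation}
Indeed, if $b=0$ then $n/i\to1$. If $b>0$, then $L_i\sim L$, so that $\gamma_i\sim2/(b\theta^2)$ and $\log(n/i)=bs_i/2+o(1)$.

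\paragraph{Step 2: the layer near $n$.}
Let $j(s)$ be the last index $i$ with $s_i\ge s$. We claim that, for $s>0$, $y\in\R$ and $j=j(s)$,
\begin{equation}\label{eq:topde}
(p_n/\theta^2)\,r_j(\lceil t_j+y/\theta\rceil)\longrightarrow\varphi(s,y).
\end{equation}

First consider either of the monotone schemes $u_{i-1}(k)=(1-p_i)u_i(k)+f_i^\pm(u_i(k-1))$ on $\Z$. Start it at $i=j(\eps)$, where $0\le\eps<s$, from $(A\theta^2/p_n)\1_{k<t_i+\delta/\theta}$. The function $\Phi=p_nu/\theta^2$ stays in $[0,A]$. We have $f_i^\pm(x)=p_ix-p_i^2x^2/2+O(p_i^2x+p_i^3x^3)$, and $p_n/\theta^2\to0$. By \eqref{eq:layer}, each step of the scheme therefore applies the linear recursion to $\Phi$ and subtracts
\[
\tfrac12(s_{i-1}-s_i)\bigl(e^{bs_i/2}\Phi_i(k-1)^2+o(1)\bigr).
\]
Iterating gives a discrete version of Duhamel's formula for \eqref{eq:pde}, in the variables $s_i$ and $\theta(k-t_i)$. By the Berry--Esseen theorem and Gronwall's lemma, $\Phi$ converges at time $s$ to the solution of the equation in \eqref{eq:pde} started at time $\eps$ from $A\1_{y<\delta}$.

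Take $\eps=\delta=0$ and the scheme $f^-$. Then $r\ge u$ by \eqref{eq:super}. Letting $A\to\infty$ proves the lower bound in \eqref{eq:topde}.

For the upper bound, take $\eps,\delta>0$, $A=C/\eps$ and the scheme $f^+$. Write $i_0=j(\eps)$. We have, for $i\le i_0$ and $k\ge0$,
\[
r_i(k)\le u_i(k)+\frac{C\theta^2}{\eps p_n}e^{-\delta/\sqrt{2\eps}}+N_n\P\bigl(S_{i,i_0}\ge k-t_{i_0}/2\bigr).
\]
At $i=i_0$ this follows from Lemma~\ref{lem:apriori}: use (i) for $k\le t_{i_0}/2$, (iii) with $\lambda=t_{i_0}^{-1/2}$ for $k\ge t_{i_0}+\delta/\theta$, and (ii) in between. It always holds at $k=0$. It propagates by \eqref{eq:q}, because the last two terms solve the linear recursion and $f_i^+(x+x')\le f_i^+(x)+p_ix'$. At the point considered in \eqref{eq:topde}, the last term is at most $CN_ne^{-c/\theta^2}=o(\theta^2/p_n)$, by \eqref{eq:bern}. Since $e^{bs/2}$ is non-decreasing, the limit of $\Phi$ is at most $\varphi(s-\eps,y-\delta)$. Letting $\eps\to0$ and then $\delta\to0$ proves \eqref{eq:topde}.

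For $s\ge4$, Lemma~\ref{lem:apriori}(iii) with $\lambda=\theta/2$ and with $\lambda=2\theta$ gives
\begin{equation}\label{eq:tight}
\nu_{j(s)}(k)\le C(s)\,\theta\,e^{-\theta|k-\hat t_{j(s)}|/2}.
\end{equation}
By dominated convergence, the total mass of $\nu_{j(s)}$ tends to $\kappa(s)\coloneqq e^{-s/2}\int e^y\varphi(s,y)\dd y<\infty$.

\paragraph{Step 3: from the layer to $n'$.}
By \eqref{eq:rec} and \eqref{eq:q}, the measure $\nu_i$ evolves as follows when $i$ decreases. At step $i$, a particle at $k$ tries to jump to $k+1$ with probability $\hat p_i$. If it does, it is killed with probability at most $p_ir_i(k)/2$. In addition, a mass of at most $(p_n/\theta)e^{-\theta t_{i-1}}$ is created at $0$. We call \emph{free} the evolution without killing or creation.

As $p_n\le Cp_i$, the total mass created at steps $i\le i_1$ is at most $C\theta^{-2}e^{-\theta t_{i_1}}$. This is $o(1)$ for $i_1=j(4)$, and it is $o(a_n^{-1/2})$ when $t_{i_1}\ge\eta a_n/2$. By the local limit theorem, a unit mass moving freely over an interval on which $a$ varies by at least $\eta a_n/3$ leaves at most $C/\sqrt{a_n}$ on each site. With \eqref{eq:tight}, this shows that
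\begin{equation}\label{eq:local}
\sup_k\nu_{n'}(k)\le C/\sqrt{a_n}.
\end{equation}

Let $\beta=(1-b')/5$. Consider a particle at $k$ at a step $i\in(n',j(4)]$, and put $z_i=\theta(k-\hat t_i)$. By Lemma~\ref{lem:apriori}(iii) with $\lambda=\theta$ and by \eqref{eq:late}, it is killed at this step with probability at most
\[
Cp_i^2(\theta^2/p_n)e^{-z_i-I_i}\le C(s_{i-1}-s_i)e^{-z_i-2\beta s_i}.
\]
For a free particle started at step $j(4)$ from $z_{j(4)}=z$, the process $z_i-z$ is a martingale with variance at most $2s_i$. By Kolmogorov's inequality on dyadic ranges of $s_i$, it stays above $-A-\beta s_i$ with a probability that tends to $1$ as $A\to\infty$, uniformly in $n$. On this event, the killing probabilities at the steps $i>n'$ with $s_i\ge s$ add up to at most $Ce^{A-z-\beta s}$.

This has two consequences. First, by \eqref{eq:tight} for $s=4$, the mass killed between $j(s)$ and $n'$ is at most $\eps(s)+o(1)$, where $\eps(s)\to0$ as $s\to\infty$. Second, a particle started with $z$ larger than some constant survives until $n'$ with probability at least $1/2$. Since $\varphi(4,\cdot)>0$, the function $\kappa$ is bounded below on $[4,\infty)$ by a positive constant. It is also non-increasing there, because the mass created is $o(1)$. Hence $\kappa_b=\lim_s\kappa(s)$ exists in $(0,\infty)$.

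\paragraph{Step 4: from $n'$ to $m$.}
By \eqref{eq:early}, and by \eqref{eq:reg2} with $n'$ in place of $n$, we have $D_{m,n'}(\theta,\alpha)\to0$ for $\alpha$ small enough. Apply Lemma~\ref{lem:subsol} on $[m,n']$ with $u=r$ and $\ell_{n'}=r_{n'}\1_{[0,\infty)}$. By \eqref{eq:local}, we may take
\[
G_i(k)=C\frac\theta{p_n\sqrt{a_n}}e^{-\theta k}\E e^{\theta S_{i,n}}.
\]
At $k=\lceil\hat t_m\rceil$ we have $G_m(k)=O(1)$ by \eqref{eq:theta}, so $r_m(k)\ge\ell_m(k)-o(1)$. The mass created after $n'$ is $o(a_n^{-1/2})$, which gives a matching upper bound. Thus
\[
\nu_m(k)=\sum_{k'}\nu_{n'}(k')\,\widehat\P(S_{m,n'}=k-k')+o(a_n^{-1/2}).
\]
By Step 3, $\nu_{n'}$ differs from the free evolution of $\nu_{j(s)}$ by a signed measure of total variation at most $\eps(s)+o(1)$. So
\[
\nu_m(k)=\sum_{k'}\nu_{j(s)}(k')\,\widehat\P(S_{m,j(s)}=k-k')+O\Bigl(\frac{\eps(s)+o(1)}{\sqrt{a_n}}\Bigr).
\]
By \eqref{eq:tight}, $\nu_{j(s)}$ is concentrated within $O(1/\theta)=o(\sqrt{a_n})$ of $\hat t_{j(s)}$. By the local limit theorem, the last sum is therefore equivalent to $\kappa(s)/\sqrt{2\pi a_n}$. Letting $s\to\infty$ proves \eqref{eq:goal}, and Theorem~\ref{thm:center} follows.\qed

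\end{document}
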